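\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\begin{document}

\title[Functional relations of $G_2$-type]{On the functional relations for the Witten multiple zeta-function of $G_2$-type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11M41; Secondary 11M32, 17B20}

\begin{abstract}
Komori, Matsumoto and Tsumura found explicit functional relations between the zeta-function of the root system $G_2$ and the Riemann zeta-function. We give a short and self-contained proof of these relations, by summing the partial fraction expansion of one rational function of one variable. The meromorphic continuation to $\mathbb{C}^6$, together with the list of possible singularities, is obtained from the Euler--Maclaurin formula without boundary terms.
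\end{abstract}

\maketitle

\section{Introduction}\label{sec-1}

We write $\mathbb{N}$ and $\mathbb{N}_0$ for the sets of positive and of non-negative integers, and use $\mathbb{Z}$, $\mathbb{Q}$, $\mathbb{C}$ in their usual sense. The Riemann zeta-function is denoted by $\zeta(s)$, and $\phi(s)=(2^{1-s}-1)\zeta(s)$.

For $\mathbf{s}=(s_1,\ldots,s_6)$ with all $\Re s_j>1$, the zeta-function of $G_2$-type is
\begin{equation}\label{1-1}
\zeta_2(\mathbf{s};G_2)=\sum_{m,n\geq 1}\frac{1}{m^{s_1}n^{s_2}(m+n)^{s_3}(m+2n)^{s_4}(m+3n)^{s_5}(2m+3n)^{s_6}}.
\end{equation}
It is a multi-variable form of a series considered by Witten \cite{Wi} and Zagier \cite{Za}. Throughout the paper we fix $p,q,r,u,v\in\mathbb{N}$, and put $w=2(p+q+r+u+v)$ and
\begin{equation}\label{1-2}
\begin{split}
Z(s)={}&\zeta_2(2p,s,2q,2r,2u,2v;G_2)+\zeta_2(2p,2q,s,2r,2v,2u;G_2)\\
&+\zeta_2(2v,2q,2r,s,2p,2u;G_2)+\zeta_2(2v,2r,2q,s,2u,2p;G_2)\\
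&+\zeta_2(2u,2r,s,2q,2v,2p;G_2)+\zeta_2(2u,s,2r,2q,2p,2v;G_2).
\end{split}
\end{equation}
The main theorem of Komori, Matsumoto and Tsumura \cite[Theorem 5.1]{KMT4} is the identity
\[
Z(s)+I_1+I_2+\cdots+I_8=0\qquad(s\in\mathbb{C}),
\]
in which each $I_j$ consists of three explicit fourfold sums involving $\zeta$ and $\phi$. It contains Witten's volume formulas for $G_2$ as special values. Their proof starts from an identity of $C_2$-type established in an earlier paper, and inserts the two remaining linear forms by means of four lemmas, based on repeated integration of trigonometric series. The continuation in $s$ is also reduced to the case $C_2$, through a double Mellin--Barnes integral.

Several other approaches to such relations are known. Nakamura \cite{Na1,Na2}, following an idea of Zagier, used integrals of Bernoulli polynomials for the types $A_2$, $A_3$ and $B_2$. Elementary arguments were given for type $A$ by Ikeda and Matsuoka \cite{IM} and, with partial fractions, for $C_2$ in \cite{KMT-O}. For an arbitrary root system, \cite[Theorem 2.3]{KMT-P} expresses sums like $Z(s)$ by generalized Bernoulli functions; this rests on the theory of lattice sums in \cite{KMT-L}. The argument closest to ours is that of \cite[Section 4]{KMT5}. There one relation of $G_2$-type with fixed small exponents is derived from a sum over a half-plane, by successive partial fraction decompositions in two variables, a known relation of $A_2$-type, and the integrals of Zagier and Nakamura.

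Our purpose is to prove the theorem of \cite{KMT4}, for all $p,q,r,u,v$, by a shorter route. We also start from the sum over a half-plane. By homogeneity its summand is governed by a single rational function of one variable, and one partial fraction expansion evaluates the sum along every row. No Fourier series, contour integral, or result on another root system is needed.

In Section \ref{sec-2} we continue \eqref{1-1} to $\mathbb{C}^6$. Section \ref{sec-3} contains two elementary lemmas, from which an explicit formula for $Z(s)$ follows at once in Section \ref{sec-4}. In Section \ref{sec-5} we regroup this formula into the sums $I_1,\ldots,I_8$. Four misprints in the expressions for these sums in \cite{KMT4} have to be corrected; they are listed in Remark \ref{R-5-2}. All references to \cite{KMT4} are to its arXiv text.

\section{Meromorphic continuation of the zeta-function of $G_2$-type}\label{sec-2}

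To give a meaning to $Z(s)$ on the whole plane, we reprove the following result.

\begin{theorem}[{\cite[Theorem 3.1]{KMT4}}]\label{T-2-1}
Put $\tau=s_3+s_4+s_5+s_6$. Then $\zeta_2(\mathbf{s};G_2)$ extends to a meromorphic function on $\mathbb{C}^6$ which is holomorphic outside the hyperplanes
\[
s_1+\tau=1-l,\qquad s_2+\tau=1-l\qquad(l\in\mathbb{N}_0),\qquad s_1+s_2+\tau=2.
\]
\end{theorem}

The Euler--Maclaurin formula was applied to the continuation of multiple zeta-functions by Akiyama, Egami and Tanigawa \cite{AET}; for a different treatment of the case $s_1=\cdots=s_6$, by one Mellin integral, see Au \cite{Au}. We combine the formula with the standard device of a smooth cutoff. This removes all boundary terms, so that no superfluous singularity appears.

\begin{proof}
Fix a smooth function $\chi$ with $\chi(x)=1$ for $x\leq1$ and $\chi(x)=0$ for $x\geq2$. The functions
\begin{align*}
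U_1(x)&=\chi(x)\,(x+1)^{-s_3}(x+2)^{-s_4}(x+3)^{-s_5}(2x+3)^{-s_6},\\
U_2(x)&=(1-\chi(1/x))\,(1+x)^{-s_3}(1+2x)^{-s_4}(1+3x)^{-s_5}(2+3x)^{-s_6}
\end{align*}
are smooth on $[0,\infty)$, vanish for $x\geq 2$, and are entire in $\mathbf{s}$. Let all $\Re s_j>1$, and multiply the summand of \eqref{1-1} by $\chi(m/n)+(1-\chi(m/n))$. Exchanging $m$ and $n$ in the second part, we see that $\zeta_2(\mathbf{s};G_2)$ is the sum of two series
\[
T=\sum_{m,n\geq1}m^{-a}n^{-b}U(m/n),\qquad (a,b,U)=(s_1,s_2+\tau,U_1),\ (s_2,s_1+\tau,U_2).
\]

Put $V(y)=y^{-b}U(1/y)$, so that $T=\sum_m m^{-a-b}\sum_n V(n/m)$. The function $V$ vanishes for $y\leq1/2$, and $V^{(K)}(y)=O(y^{-\Re b-K})$ for each $K\in\mathbb{N}_0$, locally uniformly in $\mathbf{s}\in\mathbb{C}^6$. Hence the Euler--Maclaurin formula for the sum over $n$ has no boundary terms, and for $K\in\mathbb{N}$ it gives
\begin{equation}\label{2-1}
\begin{split}
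T={}&\zeta(a+b-1)\int_0^\infty V(y)\,dy\\
&-\frac{(-1)^K}{K!}\sum_{m\geq1}m^{1-K-a-b}\int_{1/2}^\infty \overline{B}_K(my)V^{(K)}(y)\,dy,
\end{split}
\end{equation}
where $\overline{B}_K$ is the periodic, hence bounded, Bernoulli function. Setting $x=1/y$ and integrating by parts $K$ times, we also have
\begin{equation}\label{2-2}
\int_0^\infty V(y)\,dy=\frac{(-1)^K}{(b-1)b\cdots(b+K-2)}\int_0^2x^{b+K-2}U^{(K)}(x)\,dx.
\end{equation}
The second line of \eqref{2-1} and the last integral in \eqref{2-2} converge absolutely and locally uniformly in the convex region $\Re b>1-K$, $\Re(a+b)>2-K$, and so are holomorphic there. These regions exhaust $\mathbb{C}^6$ as $K\to\infty$. Thus $T$ is meromorphic on $\mathbb{C}^6$, and can be singular only where $a+b=2$ or $b=1-l$ with $l\in\mathbb{N}_0$.
\end{proof}

In each term of \eqref{1-2}, each of the forms $s_1+\tau$, $s_2+\tau$, $s_1+s_2+\tau$ is equal either to $s$ plus an integer or to the constant $w\geq10$. Therefore each of the six terms is a meromorphic function of $s\in\mathbb{C}$.

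\section{Two preliminary lemmas}\label{sec-3}

The rational function that we shall use is
\begin{equation}\label{3-1}
R(z)=\frac{1}{z^{2p}(1-z)^{2q}(2-z)^{2r}(3-z)^{2u}(3-2z)^{2v}}.
\end{equation}
Its set of poles is $\mathcal{A}=\{0,1,\frac32,2,3\}$. We write $\sum'_l$ for a sum over all $l\in\mathbb{Z}$ with $l/m\notin\mathcal{A}$. The first lemma is the decomposition of a half-plane into six Weyl chambers. It is a special case of \cite[Theorem 5]{KMT3}, and we verify it directly.

\begin{lemma}\label{L-3-1}
For $\Re s>1$ we have
\[
Z(s)=\sum_{m\geq1}m^{-s-w}\sideset{}{'}\sum_{l}R(l/m).
\]
\end{lemma}

\begin{proof}
The general term on the right is
\[
|l|^{-2p}\,m^{-s}\,|m-l|^{-2q}\,|2m-l|^{-2r}\,|3m-l|^{-2u}\,|3m-2l|^{-2v}.
\]
We divide the sum according to the interval containing $l/m$, and substitute as follows.
\[
\begin{array}{c|cc|cccc}
l/m & l & m & |m-l| & |2m-l| & |3m-l| & |3m-2l|\\ \hline
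(-\infty,0) & -x & y & x+y & x+2y & x+3y & 2x+3y\\
(0,1) & x & x+y & y & x+2y & 2x+3y & x+3y\\
(1,3/2) & x+3y & x+2y & y & x+y & 2x+3y & x\\
(3/2,2) & 2x+3y & x+2y & x+y & y & x+3y & x\\
(2,3) & 2x+3y & x+y & x+2y & y & x & x+3y\\
(3,\infty) & x+3y & y & x+2y & x+y & x & 2x+3y
\end{array}
\]
In each row the map $(x,y)\mapsto(l,m)$ has determinant $\pm1$ and carries the open positive quadrant onto the sector in question. So $(x,y)$ runs through $\mathbb{N}^2$, and the six rows give, in order, the six absolutely convergent series in \eqref{1-2}.
\end{proof}

For a rational function $F$, let $c_j(F;a)$ be the coefficient of $(z-a)^{-j}$ in its Laurent expansion at $a$, and let $P_aF=\sum_{j\geq1}c_j(F;a)(z-a)^{-j}$ be its principal part there. If $F$ vanishes at infinity, then $F=\sum_aP_aF$. The second lemma is a case of the classical summation formula for rational functions, which is often derived from the residues of the cotangent (see, for instance, \cite{FS}). Here partial fractions are enough.

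\begin{lemma}\label{L-3-2}
Put $\varepsilon_k(x)=1$ for $x\in\mathbb{Z}$, and $\varepsilon_k(x)=2^{2k}-1$ for $x\in\frac12+\mathbb{Z}$. Then, for $m\in\mathbb{N}$,
\begin{equation}\label{3-2}
\sideset{}{'}\sum_{l}R(l/m)=2\sum_{k\geq0}\zeta(2k)\,m^{2k}\sum_{a\in\mathcal{A}}\varepsilon_k(ma)\,c_{2k}(R;a),
\end{equation}
the sum over $k$ being finite.
\end{lemma}

\begin{proof}
Let $L(F)=\lim_{N\to\infty}\sum_{|l|\leq N}c_0(F;l/m)$, which is linear in $F$. For $a\in\mathcal{A}$ and $j\in\mathbb{N}$, the constant term of $(z-a)^{-j}$ at $a$ is zero, so
\[
L\bigl((z-a)^{-j}\bigr)=m^j\lim_{N\to\infty}\sum_{|l|\leq N,\ l\neq ma}(l-ma)^{-j}.
\]
Here $l-ma$ runs through the non-zero integers or through the halves of the odd integers. For odd $j$ the terms cancel in pairs, apart from a bounded number of terms of size $O(1/N)$, and the limit is $0$. For $j=2k$ the limit is $2\varepsilon_k(ma)\zeta(2k)$. Since $R=\sum_aP_aR$, it follows that $L(R)$ is the part $k\geq1$ of the right-hand side of \eqref{3-2}.

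The left-hand side is obtained from $L(R)$ by subtracting $c_0(R;a)$ for each $a\in\mathcal{A}$ with $ma\in\mathbb{Z}$. This correction is the part $k=0$, because $2\zeta(0)=-1$ and $\varepsilon_0$ vanishes on $\frac12+\mathbb{Z}$.
\end{proof}

\section{Functional relations of $G_2$-type}\label{sec-4}

Insert \eqref{3-2} into Lemma \ref{L-3-1} and sum over $m$. For $a=0,1,2,3$ we have $\varepsilon_k(ma)=1$, which produces $\zeta(s+w-2k)$. For $a=3/2$ we separate even and odd $m$, which produces $\psi_k(s+w-2k)$, where
\begin{equation}\label{4-1}
\psi_k(x)=\bigl\{2^{-x}+(2^{2k}-1)(1-2^{-x})\bigr\}\zeta(x).
\end{equation}
Only indices with $2k\leq w$ occur, so these series converge for $\Re s>1$. By Section \ref{sec-2} and the identity theorem, the resulting equality extends to the whole plane. We have proved the following.

\begin{theorem}\label{T-4-1}
For $p,q,r,u,v\in\mathbb{N}$, put $\alpha_k=\sum_{a=0}^3c_{2k}(R;a)$ and $\beta_k=c_{2k}(R;3/2)$. Then
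\begin{equation}\label{4-2}
Z(s)=2\sum_{k=0}^{\max(p,q,r,u,v)}\zeta(2k)\bigl\{\alpha_k\,\zeta(s+w-2k)+\beta_k\,\psi_k(s+w-2k)\bigr\}
\end{equation}
as meromorphic functions of $s\in\mathbb{C}$.
\end{theorem}

The coefficients are explicit rational numbers. Let $e(a)$ be the order of the pole of $R$ at $a$, so that $R(z)=2^{-2v}\prod_{b\in\mathcal{A}}(b-z)^{-e(b)}$. The binomial series
\begin{equation}\label{4-3}
(c-t)^{-e}=\sum_{n\geq0}\binom{n+e-1}{n}c^{-e-n}t^n
\end{equation}
gives
\begin{equation}\label{4-4}
c_{2k}(R;a)=2^{-2v}\sum_{(n_b)}\ \prod_{b\in\mathcal{A}\setminus\{a\}}\binom{n_b+e(b)-1}{n_b}(b-a)^{-e(b)-n_b},
\end{equation}
where the four integers $n_b\in\mathbb{N}_0$ have sum $e(a)-2k$. An arrangement with one term for each of the five poles is also implicit in the generating functions of \cite{KMT-P}.

\section{The sums $I_1,\ldots,I_8$}\label{sec-5}

Theorem \ref{T-4-1} evaluates $Z(s)$ completely. To reach the form given in \cite{KMT4}, we compute the same numbers $\alpha_k$ and $\beta_k$ by taking the factors of $R$ one at a time. Every expansion in this section is an instance of \eqref{4-3}.

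Write $R=fghH$, where
\[
f=z^{-2p}(1-z)^{-2q},\quad g=(2-z)^{-2r},\quad h=(3-z)^{-2u},\quad H=(3-2z)^{-2v}.
\]
For odd $j$ define $G_j$ and $a_j$ by
\[
\begin{array}{c|cccc}
j&1&3&5&7\\ \hline
G_j&fg&fg&gP_0f&gP_1f\\
a_j&0&1&2&2
\end{array}
\]
and put $F_j=hG_j$, $F_{j+1}=hP_{a_j}G_j$ and $a_{j+1}=3$. Since $f=P_0f+P_1f$ and $fg=P_0(fg)+P_1(fg)+P_2(fg)$, we have $\sum_{j:\,a_j=a}F_j=fgh$ for each $a=0,1,2,3$. Taking principal parts, we also get $\sum_{j=1}^8P_{a_j}F_j=fgh$. Hence
\begin{equation}\label{5-1}
\alpha_k=\sum_{j=1}^8c_{2k}(HF_j;a_j),\qquad \beta_k=\sum_{j=1}^8c_{2k}(HP_{a_j}F_j;3/2).
\end{equation}

Let $e_j=e(a_j)$; thus $(e_1,e_3,e_5,e_7)=(2p,2q,2r,2r)$, and $e_j=2u$ for even $j$. We have
\begin{align*}
P_0f&=\sum_{\omega=0}^{2p-1}\binom{2p+2q-2-\omega}{2q-1}z^{-\omega-1},\\
P_1f&=\sum_{\omega=0}^{2q-1}\binom{2p+2q-2-\omega}{2p-1}(1-z)^{-\omega-1}.
\end{align*}
So $G_j(a_j+t)=\sum_{n\geq0}E_j(n)t^{n-e_j}$ for odd $j$, with
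\begin{equation}\label{5-2}
\begin{aligned}
E_1(n)&=\sum_{\omega=0}^{n}\binom{\omega+2r-1}{\omega}\binom{2q-1+n-\omega}{2q-1}2^{-2r-\omega},\\
E_3(n)&=\sum_{\omega=0}^{n}\binom{\omega+2r-1}{\omega}\binom{2p-1+n-\omega}{2p-1}(-1)^{n+\omega},\\
E_5(n)&=\sum_{\omega=0}^{2p-1}\binom{\omega+n}{\omega}\binom{2p+2q-2-\omega}{2q-1}(-1)^n2^{-n-\omega-1},\\
E_7(n)&=\sum_{\omega=0}^{2q-1}\binom{\omega+n}{\omega}\binom{2p+2q-2-\omega}{2p-1}(-1)^{n+\omega+1}.
\end{aligned}
\end{equation}
Next, for odd $j$, expand $h$ at $a_j$, and expand $P_{a_j}G_j=\sum_{\rho=0}^{e_j-1}E_j(e_j-1-\rho)(z-a_j)^{-\rho-1}$ at $3$. We find that $F_j(a_j+t)=\sum_{n\geq0}D_j(n)t^{n-e_j}$ for $1\leq j\leq8$, where
\begin{equation}\label{5-3}
\begin{aligned}
D_j(n)&=\sum_{\rho=0}^{n}\binom{\rho+2u-1}{\rho}\frac{E_j(n-\rho)}{(3-a_j)^{2u+\rho}},\\
D_{j+1}(n)&=(-1)^n\sum_{\rho=0}^{e_j-1}\binom{\rho+n}{\rho}\frac{E_j(e_j-1-\rho)}{(3-a_j)^{n+\rho+1}}
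\end{aligned}
\qquad(j=1,3,5,7).
\end{equation}
Finally put $b_j=3-2a_j$. At $z=a_j+t$ we have $H=(b_j-2t)^{-2v}$, while at $z=3/2+t$ we have $H=(2t)^{-2v}$ and $z-a_j=b_j/2+t$. Therefore
\begin{equation}\label{5-4}
\begin{aligned}
c_{2k}(HF_j;a_j)&=\sum_{\sigma=0}^{e_j-2k}\binom{\sigma+2v-1}{\sigma}\frac{2^\sigma D_j(e_j-2k-\sigma)}{b_j^{2v+\sigma}}=:X_{j,k},\\
2^{2k-1}c_{2k}(HP_{a_j}F_j;3/2)&=\sum_{\sigma=0}^{e_j-1}\binom{\sigma+2v-2k}{\sigma}\frac{2^\sigma D_j(e_j-1-\sigma)}{b_j^{2v-2k+\sigma+1}}=:Y_{j,k}
\end{aligned}
\end{equation}
for $k\leq e_j/2$ and for $k\leq v$, respectively. For larger $k$ the left-hand sides vanish. Moreover \eqref{4-1} can be written as
\[
2^{1-2k}\psi_k=2^{-2k}(\zeta+\phi)+(1-2^{-2k})(\zeta-\phi).
\]
Substitution of \eqref{5-1} and \eqref{5-4} into \eqref{4-2} now yields the desired form.

\begin{theorem}[{\cite[Theorem 5.1]{KMT4}}]\label{T-5-1}
Let $p,q,r,u,v\in\mathbb{N}$. With $X_{j,k}$ and $Y_{j,k}$ given by \eqref{5-2}--\eqref{5-4}, put
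\begin{align*}
I_j={}&-2\sum_{k=0}^{e_j/2}\zeta(2k)X_{j,k}\,\zeta(s+w-2k)\\
&-2\sum_{k=0}^{v}2^{-2k}\zeta(2k)Y_{j,k}\bigl\{\zeta(s+w-2k)+\phi(s+w-2k)\bigr\}\\
&-2\sum_{k=0}^{v}(1-2^{-2k})\zeta(2k)Y_{j,k}\bigl\{\zeta(s+w-2k)-\phi(s+w-2k)\bigr\}.
\end{align*}
Then $Z(s)+I_1+I_2+\cdots+I_8=0$ at every $s\in\mathbb{C}$ which is not a singularity of one of the terms.
\end{theorem}

\begin{remark}\label{R-5-2}
When \eqref{5-2} and \eqref{5-3} are inserted in \eqref{5-4}, the three sums in $I_j$ become the fourfold sums of \cite{KMT4}, with the same indices $k,\sigma,\rho,\omega$. For instance, the first sum of $I_4$ is
\begin{align*}
&2\sum_{k=0}^{u}\zeta(2k)\sum_{\sigma=0}^{2u-2k}\binom{\sigma+2v-1}{\sigma}\sum_{\rho=0}^{2q-1}\binom{\rho+2u-2k-\sigma}{\rho}\\
&\quad\times\sum_{\omega=0}^{2q-1-\rho}\binom{\omega+2r-1}{\omega}\binom{2p+2q-2-\rho-\omega}{2p-1}\\
&\quad\times(-1)^{\rho+\omega}2^{-2u+2k+2\sigma-\rho-1}3^{-2v-\sigma}\zeta(s+w-2k).
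\end{align*}
The agreement with the arXiv text of \cite{KMT4} is term by term, apart from the following misprints there. (We have not compared the journal text.)
\begin{enumerate}
\item[(i)] In the first sum of $I_2$, the upper limit $2p-2k-\rho$ of $\omega$ should be $2p-1-\rho$.
\item[(ii)] In the first sum of $I_4$, the lower entry $2q-1$ of the last binomial coefficient should be $2p-1$.
\item[(iii)] In the third sum of $I_5$, the upper limit $2p-1-\sigma$ of $\rho$ should be $2r-1-\sigma$.
\item[(iv)] In the second and third sums of $I_6$, the factor $3^{-2v-\sigma}$ should be $3^{-2v+2k-\sigma-1}$.
\end{enumerate}
The uncorrected identity cannot hold. Indeed, let $p=q=r=u=v=1$. The only effect of the misprints on the terms with $k=0$ is to triple the term $\frac{11}{108}2^{-s-9}\zeta(s+10)$ of $I_6$. This leaves a pole at $s=-9$, where the terms with $k=1$ are holomorphic.
\end{remark}

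\begin{example}\label{E-5-3}
If $u=v=p$, $r=q$ and $s=2q$, the six terms of $Z(s)$ coincide. Then \eqref{4-2} gives $\zeta_2(2p,2q,2q,2q,2p,2p;G_2)$ as an explicit rational multiple of $\pi^{6p+6q}$, which includes Witten's volume formulas for $G_2$.

If $p=q=r=u=v=1$, then $R(3-z)=R(z)$, and \eqref{4-4} gives
\[
\begin{array}{c|ccc}
a&0,\ 3&1,\ 2&3/2\\ \hline
c_2(R;a)&1/324&1/4&64/81\\
c_0(R;a)&515/11664&75/16&5120/729
\end{array}
\]
Thus $\alpha_1=41/81$ and $\alpha_0=27595/2916$, and \eqref{4-2} reads
\[
\frac{Z(s)}{2}=\frac{466-2^{-s}}{162}\,\zeta(2)\zeta(s+8)-\frac{5}{1458}\Bigl(2^{-s}+\frac{5519}{4}\Bigr)\zeta(s+10),
\]
in agreement with \cite[Example 5.2]{KMT4}.
\end{example}

\begin{remark}\label{R-5-4}
In Section \ref{sec-3} the evenness of the exponents served only to remove signs in Lemma \ref{L-3-1}, so odd exponents can be treated in the same way. As an illustration, take
\[
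R(z)=\frac{1}{z^2(1-z)(2-z)(3-z)(3-2z)},\qquad w=6,\qquad s=1.
\]
The six series still converge absolutely, and they carry the signs $+,+,-,+,-,+$. The first two are equal and the last four cancel in pairs. Since $\alpha_1=1/18$, $\beta_1=0$, $\alpha_0=37/216$ and $\beta_0=-32/81$, we obtain
\[
\zeta_2(2,1,1,1,1,1;G_2)=\frac{1}{18}\zeta(2)\zeta(5)-\frac{109}{1296}\zeta(7).
\]
This evaluation was announced in \cite{KMT4} and proved in \cite{KMT5}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AET} S. Akiyama, S. Egami and Y. Tanigawa, \emph{Analytic continuation of multiple zeta-functions and their values at non-positive integers}, Acta Arith. \textbf{98} (2001), 107--116.

\bibitem{Au} K. C. Au, \emph{On single-variable Witten zeta functions of rank two and three}, arXiv:2412.17196.

\bibitem{FS} P. Flajolet and B. Salvy, \emph{Euler sums and contour integral representations}, Experiment. Math. \textbf{7} (1998), 15--35.

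\bibitem{IM} S. Ikeda and K. Matsuoka, \emph{On functional relations for Witten multiple zeta-functions}, Tokyo J. Math. \textbf{39} (2016), 17--38.

\bibitem{KMT3} Y. Komori, K. Matsumoto and H. Tsumura, \emph{On Witten multiple zeta-functions associated with semisimple Lie algebras III}, in: Multiple Dirichlet Series, $L$-functions and Automorphic Forms, Progr. Math. \textbf{300}, Birkh\"auser, 2012, 223--286.

\bibitem{KMT4} Y. Komori, K. Matsumoto and H. Tsumura, \emph{On Witten multiple zeta-functions associated with semisimple Lie algebras IV}, Glasgow Math. J. \textbf{53} (2011), 185--206; arXiv:0907.0972.

\bibitem{KMT5} Y. Komori, K. Matsumoto and H. Tsumura, \emph{On Witten multiple zeta-functions associated with semisimple Lie algebras V}, Glasgow Math. J. \textbf{57} (2015), 107--130; arXiv:1302.4285.

\bibitem{KMT-L} Y. Komori, K. Matsumoto and H. Tsumura, \emph{Lattice sums of hyperplane arrangements}, arXiv:1408.1801.

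\bibitem{KMT-P} Y. Komori, K. Matsumoto and H. Tsumura, \emph{Zeta-functions of root systems and Poincar\'e polynomials of Weyl groups}, arXiv:1707.09719.

\bibitem{KMT-O} Y. Komori, K. Matsumoto and H. Tsumura, \emph{An overview and supplements to the theory of functional relations for zeta-functions of root systems}, arXiv:1809.01815.

\bibitem{Na1} T. Nakamura, \emph{A functional relation for the Tornheim double zeta function}, Acta Arith. \textbf{125} (2006), 257--263.

\bibitem{Na2} T. Nakamura, \emph{Double Lerch value relations and functional relations for Witten zeta functions}, Tokyo J. Math. \textbf{31} (2008), 551--574.

\bibitem{Wi} E. Witten, \emph{On quantum gauge theories in two dimensions}, Comm. Math. Phys. \textbf{141} (1991), 153--209.

\bibitem{Za} D. Zagier, \emph{Values of zeta functions and their applications}, in: First European Congress of Mathematics, Vol. II, Progr. Math. \textbf{120}, Birkh\"auser, 1994, 497--512.

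\end{thebibliography}

\end{document}
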